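# Tightening Cycles on Orientable Surfaces in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given a closed walk with $k$ edges on an orientable combinatorial surface of size $n$ with non-negative real edge weights, we compute a shortest homotopic closed walk in time $(n+k)\log^{O(1)}(n+k)$, times a polynomial in the genus and the number of boundary components. The algorithm is deterministic, and the walk need not be simple. It returns the optimal length and a compact description from which the edges can be listed. The previous bound, $O(gnk\log nk)$ by Colin de Verdière and Erickson (SODA 2006), is quadratic in the input size even for fixed genus. Our algorithm compresses the crossing word of the walk and uses planarity to show that all distance matrices it meets have almost linear total size.

## 1 Introduction

Algorithms that cut or simplify a surface need short curves of a specified topological kind. If any non-trivial cycle will do, the problem is well understood. Erickson and Har-Peled [10] solved it in $O(n^2\log n)$ time, Kutz [14] reached $O(n\log n)$ for bounded genus, and Cabello, Chambers, and Erickson [2] made the dependence on the genus polynomial. The companion problem has not seen the same progress:

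**(T)** *How fast can one find a shortest cycle in a prescribed homotopy class?*

On a cylinder, this is the planar minimum-cut problem, which Reif [15] solved in almost linear time. Kutz's algorithm rests on that case. It solves (T) for a bounded number of classes, each time by gluing a few fundamental domains into a cylinder. Colin de Verdière and Lazarus [6] treated simple cycles, and Colin de Verdière and Erickson [5] solved the general problem in $O(gnk\log nk)$ time after preprocessing, where $k$ is the number of edges of the given cycle.

The preprocessing was soon accelerated [14, 3], but the product $nk$ remained, because it is the size of the part of the universal cover that is searched. Faster queries are known after at least quadratic preprocessing, on the torus [8] and for unit weights [9].

The present paper solves (T) in time almost linear in $n+k$, on all orientable surfaces and for arbitrary non-negative weights. The dependence on the topology is polynomial. An optimal cycle can have $\Theta(nk)$ edges, so we return its length and an implicit description. Listing its edges then takes time almost linear in their number.

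The improvement comes from a counting argument. The search region consists of about $k$ copies of one disk, and shortest paths enter each copy from a different direction. After all copies are moved onto one, these directions are circularly ordered. An edge can stop being useful only once in this order, so all copies together contain about $n$ relevant changes, rather than $nk$. The work lies in exploiting this without knowing where the changes are.

The result also covers paths between boundary vertices. It does not cover paths with endpoints in the interior of the surface.

## 2 Topological Background and Formalism

A *combinatorial surface* $\mathcal M$ is a compact, connected, orientable surface with a cellularly embedded graph $G$ that contains its boundary. It has genus $g$, $b$ boundary components, and $n$ edges with non-negative real weights. Additions, subtractions, and comparisons of weights take unit time. The notation $\tilde O(\cdot)$ hides a fixed polynomial in $g+b$ and $\log(n+k)$.

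**Cycles and the universal cover.** A *path* is a walk in $G$, and a *cycle* is a closed walk. It is *tight* if it is shortest in its homotopy class; for cycles we mean free homotopy. We write $d$ for the distance in the lift of $G$ to the universal cover $\tilde{\mathcal M}$. Lifts of tight paths and cycles are *geodesic*, meaning that their finite subpaths are shortest paths [5].

A lift of the input cycle $\gamma$ determines a deck transformation $\tau$. Our task is to minimize $d(z,\tau z)$ over all vertices $z$. Until the end of Section 4 we assume that $b>0$ or $g\ge2$.

**Tiles and regions.** If $b>0$, put $\mathcal M'=\mathcal M$. Otherwise let $\mathcal M'$ be $\mathcal M$ cut along a shortest non-separating cycle $\alpha$. We cut $\mathcal M'$ into a disk along disjoint tight paths with ends on its boundary.

The lifts of $\alpha$ are called *lines*. They divide $\tilde{\mathcal M}$ into *regions*, each a copy of the universal cover of $\mathcal M'$. If $b>0$, there is a single region and there are no lines. The lifts of the cutting paths are called *arcs*, and they divide the regions into *tiles*. Regions and tiles are closed. The adjacency graph of the regions is a tree, and so is that of the tiles of one region.

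Within a region, an arc ending on a line $\ell$ is a *spoke* of $\ell$, and the tiles touching $\ell$ form its *collar*. A *period* of $\ell$ is a subpath that covers $\alpha$ once. Since $g\ge 2$ whenever there are lines, two lines have at most one common spoke, and only the identity preserves both of them.

**Walls and words.** We use the same arguments in two settings.

- The *fine* setting takes place in one region. The *chambers* are its tiles, the *inner walls* are its arcs, and the *terminal walls* are the lines bounding it.
- The *coarse* setting takes place in $\tilde{\mathcal M}$. The chambers are the regions, the inner walls are the lines, and there are no terminal walls.

Walls are geodesic, so an excursion behind a wall can be replaced by a part of that wall. Hence a connected union of chambers contains a shortest path between any two of its vertices.

**Definition 1.** A *word* is a sequence $\omega=(W_0,\dots,W_r)$ of disjoint walls, $r\ge1$, such that $W_1,\dots,W_{r-1}$ are, in order, all inner walls that avoid $W_0$ and $W_r$ and separate them. Words related by a deck transformation are considered equal. We number the vertices of each wall from left to right, as seen when travelling from $W_0$ to $W_r$. The matrix of distances from $W_0$ to $W_r$ is denoted by $D_\omega$.

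Consecutive walls of a word form a *subword*. Only the identity preserves all walls of a word. Therefore two words that overlap in a specified subword have a well-defined union.

Let $\otimes$ be the min-plus product, $(A\otimes B)(t,v)=\min_z\,\big(A(t,z)+B(z,v)\big)$. A minimizing $z$ is a *witness*. Since inner walls separate, we have for $0<j<r$
$$D_{(W_0,\dots,W_r)}=D_{(W_0,\dots,W_j)}\otimes D_{(W_j,\dots,W_r)}.$$

**Monge matrices.** A vector $f$ *precedes* $f'$ if $f'-f$ is non-increasing. A matrix $A$ is *Monge* if each row precedes the next, that is,
$$A(i,j)+A(i+1,j+1)\le A(i,j+1)+A(i+1,j).$$
The positions $(i,j)$ with strict inequality form the *core*, whose size is $\delta(A)$. Deleting rows or columns does not increase $\delta$.

Rows that differ by a constant are *equivalent*. The equivalence classes are intervals, and there are at most $\delta(A)+1$ of them. We fix a *representative* of each class, and do the same for columns.

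A *handle* for $A$ consists of its core and a procedure that returns any entry in $\tilde O(1)$ time. Given the procedure, we can find the core by bisection in $\tilde O(1+\delta(A))$ time, because a rectangle contains a core position exactly if its corners satisfy the Monge inequality strictly. Lines have infinitely many vertices, but Lemma 8 will confine all cores and searches to a polynomial range of indices.

## 3 Previous Algorithms

We use four existing tools.

**Tight cut systems.** The cycle $\alpha$ can be computed deterministically in $\tilde O(n)$ time [2]. So can the cutting paths [5, 4], each of which consists of an edge and two shortest paths to the boundary. As in [14], we remove overlaps by splitting vertices into copies joined by zero-weight edges. Each vertex receives $\tilde O(1)$ copies, so $n$ and $k$ grow only by such a factor.

**Distances in a disk.** Klein [13] preprocesses a plane graph in almost linear time so that distances from the vertices of one face can be queried in logarithmic time. The corresponding paths can be listed in logarithmic time per edge; see also [2]. His analysis shows that each directed edge leaves the shortest-path tree only once while the source moves around the face. Lemma 2(b) below is this argument, applied in the universal cover.

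**Multiplying Monge matrices.** Russo [16] introduced the core size as a complexity measure for min-plus products. We use the following result.

**Lemma 1 (Gawrychowski, Gorbachev & Kociumaka [11]).** *If $A$ and $B$ are Monge, then so is $A\otimes B$, and $\delta(A\otimes B)\le2(\delta(A)+\delta(B))$. Given the first rows and columns of $A$ and $B$, and their cores with the slack at each position, one can build a structure that returns any entry of the product, and a witness, in logarithmic time. The construction takes time almost linear in the dimensions and core sizes.*

We always apply this to the representative rows of $A$ and the representative columns of $B$. The other entries differ from these by a row offset and a column offset.

**Recompression.** Jeż [12] shortens a string by a constant factor by replacing runs of equal letters, and a large set of non-overlapping pairs, by new letters. We follow this scheme with letters that overlap.

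## 4 Our Algorithm for Tight Cycles

**Reading off the text.** We follow the lift of $\gamma$ and keep the walls it crosses on a stack, cancelling an arc that is crossed twice in succession. When the lift leaves a region through the line by which it entered, the arcs stacked since then are spokes of that line. We pop this excursion and follow the outer side of the line instead.

If $j$ spokes were popped, the substitute crosses $\tilde O(1+j)$ arcs. Each popped spoke was pushed either by $\gamma$ or by a substitute along another line, and such a substitute pushes at most one of them. The total work is therefore $\tilde O(k)$.

Applied to $\gamma$, $\gamma^2$, and $\gamma^3$, this gives the paths from a base region to its first three images in the tree of regions. As for any isometry of a tree, they reveal either a period of the axis of $\tau$ or a fixed region. In the second case we move the basepoint into that region and repeat the procedure in its tree of tiles. Unless $\gamma$ is contractible, we obtain one of two outcomes:

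1. A bi-infinite $\tau$-periodic word of arcs.
2. A bi-infinite $\tau$-periodic word of lines. Two consecutive lines also determine a fine word, which we call a *passage*. The spokes crossed just before and after a line tell us by how many periods the two adjacent passages are shifted along it.

One period contains $\tilde O(k)$ walls, including those of its passages, and the shifts are $\tilde O(k)$. A *text* is either a bi-infinite periodic word of inner walls, with $\tilde O(k)$ walls per period, or a set of passages with $\tilde O(k)$ walls in total.

**Controlling cores.** The running time depends on the next three lemmas.

**Definition 2.** Let $Z$ be a chamber or a wall. Pairwise disjoint walls *face* $Z$ if none of them separates another from $Z$. If $Z$ is a wall, they must also avoid $Z$ and lie on one side of it. Their vertices are ordered from left to right, looking towards $Z$.

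A vertex $t$ *uses* a directed edge $e=(y,y')$ if $d(t,y')=d(t,y)+|e|$. For consecutive vertices $t,t+1$ of a wall, $e$ is *dropped at $t$* if $t$ uses it and $t+1$ does not.

**Lemma 2.** *(a) If some walls face a wall $W$, then the matrix of distances from their vertices to $W$ is Monge, for a suitable order of the walls.*

*(b) If some walls face a chamber $C$, then each directed edge of $C$ is dropped at no more than one of their vertices.*

*Proof.* Remove everything behind the given walls, and in (a) also everything behind $W$. What remains is a simply connected union $\Omega$ of chambers. The facing walls lie on its boundary, coherently oriented, and we take them in boundary order. We choose all shortest paths inside $\Omega$.

For (a), let $t<t'$ and $v<v'$. The paths from $t$ to $v'$ and from $t'$ to $v$ must meet. Exchanging their tails gives the Monge inequality.

For (b), two drops would give four boundary vertices that alternately use and do not use $e=(y,y')$. A shortest path from a user to $y$ consists of users. A shortest path from a non-user to $y'$ consists of non-users. The two users and the two non-users would thus be joined by disjoint paths, contradicting planarity. □

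Put $\Delta_t(v)=d(t+1,v)-d(t,v)$. Two observations connect drops with cores.

> $(*)$ In a Monge distance matrix, the number of core positions between rows $t$ and $t+1$ is one less than the number of values of $\Delta_t$ on the columns. Along a shortest path from $t$, the value of $\Delta_t$ changes only across edges dropped at $t$.

Call a connected union of $\tilde O(1)$ tiles of a region a *block*. The proof of Lemma 2 applies to any two non-overlapping boundary paths of a block. By $(*)$, the distances between them form a Monge matrix with core size $\tilde O(n)$. Klein's algorithm provides a handle for it.

**Lemma 3.** *If some walls of a region face a line $\ell$ of that region, then the distances from one period of $\ell$ to these walls have core size $\tilde O(n)$. Consequently, every fine word that starts with a line has core size $\tilde O(n)$, and any set of distinct passages has total core size $\tilde O(n)$.*

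*Proof.* In the coarse setting, the lines bounding the region face it. By Lemma 2(b), each of its directed edges is dropped at most once on all of them. Up to deck transformations there are thus $\tilde O(n)$ pairs $(t,e)$ with $e$ dropped at $t$. Each orbit of pairs has at most one member whose edge $(t,t+1)$ lies in the given period. Now apply $(*)$.

For the consequences, translate each period of $\ell$ onto a fixed one. The resulting translates of the last walls face $\ell$. □

**Definition 3.** A set of *markers* is a finite set of words, none of which is a subword of another. A *letter* is a subword of the text that contains exactly two occurrences of markers, one as a prefix and one as a suffix.

Consecutive letters of the text overlap in a marker, and no letter is a proper subword of another.

Fix a lift of a marker $x$ and a *kind* of wall, inner or terminal. Consider the letters that start with $x$ and end with a wall of that kind. Their last walls face the first wall of $x$, since no letter is a prefix of another. By Lemma 2(a), their matrices, placed side by side, form a Monge matrix $Q_x$. Symmetrically, the matrices of the letters that end with $x$ and start with a wall of a given kind stack to a Monge matrix $P_x$.

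**Lemma 4.** *Let $\Phi$ be the sum of $\delta(D_x)$ over the markers that end with an inner wall. For either kind,*
$$\sum_x\delta(Q_x)\le\Phi+\tilde O(n).$$
*The symmetric bound holds for the matrices $P_x$.*

*Proof.* Only markers $x$ whose last wall $U$ is inner contribute. Let $t$ lie on the first wall of $x$. A shortest path from $t$ to a column of $Q_x$ meets $U$. From there on, it can be chosen to visit only

1. chambers between consecutive inner walls of the letter, from $U$ onwards, and
2. the collar of the last wall of the letter, if that wall is terminal.

Every value of $\Delta_t$ that occurs on the columns but not on $U$ is taken at the head of an edge of such a chamber that is dropped at $t$. By $(*)$, the number of these drops bounds $\delta(Q_x)-\delta(D_x)$. We count the drops for all $x$ together, up to deck transformations. Fix a directed edge $e$ and a chamber $C$ containing it; there are $\tilde O(n)$ choices.

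Consider the lifts of markers for which $C$ has type 1. For each of them, the word from its first wall to the last wall before $C$ contains no other occurrence of a marker. Hence their first walls are distinct, and those of one kind face $C$. By Lemma 2(b), they account for at most two drops of $e$.

For type 2, also fix a terminal wall $W$ touching $C$; there are $\tilde O(1)$ choices. Among the lifted letters that end at $W$, none is a suffix of another. Their first walls are therefore distinct, and those of one kind face $W$. They also face $C$, because $C$ touches $W$. Again there are at most two drops. □

The loss in Lemma 4 is additive, so we can apply it logarithmically many times.

**Merging overlapping words.** The matrices of consecutive letters cannot simply be multiplied, because their common marker would be counted twice. We cancel it by residuation, a standard operation of min-plus algebra [7]. Define
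$$(P/X)(t,s)=\max_v\,\big(P(t,v)-X(s,v)\big).$$

**Lemma 5.** *Let $X$, $P=P'\otimes X$, and $Q=X\otimes Q'$ be Monge. Then $P/X$ is Monge with core size at most $2(\delta(P)+\delta(X))$, and*
$$(P/X)\otimes X=P,\qquad (P/X)\otimes Q=P'\otimes X\otimes Q'.$$
*Given handles for $P$, $X$, and $Q$, the structure of Lemma 1 for the last product can be built in time $\tilde O(1+\delta(P)+\delta(X)+\delta(Q))$.*

*Proof.* The definition gives $(P/X)\otimes X\ge P$. From $P(t,v)\le P'(t,s)+X(s,v)$ we get $P/X\le P'$, which gives the opposite inequality. Multiplying by $Q'$ yields the second identity.

We have $-(P/X)=(-P)\otimes X^{\mathsf T}$, and $-P$ becomes Monge when its rows are reversed. So Lemma 1 applies to the quotient. Equivalent columns of $X$ are equivalent in $P$, and equivalent rows of $X$ are equivalent in $Q$. Hence $v$ and $s$ need only range over representatives of $X$. □

**Powers of a Monge matrix.** A run of equal letters leads to a power of a matrix. Repeated squaring is too slow, since the core may grow with the exponent. We use the fact that a run is entered from one side. The exchange arguments resemble those for paths with a prescribed number of links [1], and Tiskin [18] treats a related periodic problem with unit weights.

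**Lemma 6.** *Let $A$, $T$, $B$ be Monge matrices of sizes $p\times L$, $L\times L$, $L\times r$, given by handles. Suppose that every row of $A$ precedes every row of $T$, or that every row of $A$ follows every row of $T$. After preprocessing in time*
$$\tilde O\big(p+L+r+\delta(A)+\delta(T)+\delta(B)\big),$$
*any entry of $A\otimes T^w\otimes B$, for $w\ge 0$ up to a given polynomial in $n+k$, can be returned in $\tilde O(1)$ time. A sequence of witnesses can be listed from last to first in $\tilde O(1)$ time each.*

*Proof.* By reversing all indices if necessary, we may assume that the rows of $A$ precede those of $T$.

We store long vectors as *ropes*: persistent balanced trees with an additive offset at each node, in the manner of [17]. Access, splitting, concatenation, and adding a constant take $\tilde O(1)$ time. By doubling, so does repeating a segment polynomially often, with a fixed increment per repetition. Each column of $A$ arises from the previous one by adding a constant and then adjusting one suffix per core position. So we can afford ropes for all columns of $A$.

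*Step 1: multiplying ropes by a matrix.* Suppose the columns $H_y$, $y\in I$, of a Monge matrix $H$ are ropes, and $N$ is a Monge matrix on $I\times J$. We compute ropes for the columns of $H\otimes N$ in time $\tilde O(|I|+|J|+\delta(N))$.

Build a balanced tree on $I$. At a node with interval $I'$, take one column $v$ from each equivalence class of $N$ restricted to the rows $I'$, and compute the rope $\min_{y\in I'}(H_y+N(y,v))$. It is the minimum of two ropes stored at the children, each shifted by a constant. Because $H$ is Monge, the right one minus the left one is non-increasing. The minimum is therefore a prefix of the left rope followed by a suffix of the right rope, and binary search finds the switch.

Each level of the tree has $O(|I|+\delta(N))$ classes. A witness is found by descending the tree.

*Step 2: three recurrences.* Give row $t$ of $A\otimes T^w$ the number $wp+t$. For a non-decreasing map $\varphi$ from $\{1,\dots,L\}$ to itself, define
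$$F^\varphi(i,z)=A(i,z)\quad(i\le p),\qquad F^\varphi(i,z)=\min_{y\le\varphi(z)}\big(F^\varphi(i-p,y)+T(y,z)\big)\quad(i>p).$$
We claim that $F^\varphi$ is Monge.

First, the map that produces row $i$ from row $i-p$ preserves precedence. Let $f$ precede $f'$ and let $z<z'$. Let $y$ be a witness for $f$ at $z'$, and $y'$ one for $f'$ at $z$. Use $\min(y,y')$ for $f$ at $z$, and $\max(y,y')$ for $f'$ at $z'$. Both choices are allowed, and the sum does not increase.

Second, every output of this map follows every row $A_t$ of $A$. Indeed, each vector $T(y,\cdot)-A_t$ is non-increasing, and the range of $y$ grows with $z$. So row $p$ precedes row $p+1$, and the claim follows by induction.

Write $F$ for the case $\varphi\equiv L$, which is the matrix we want. Write $E$ for the case $\varphi(z)=z$, which allows only non-decreasing witness sequences. Finally, let $E'_z$ be column $z$ in the case $\varphi(y)=\min(y,z-1)$, for $z>1$. The earlier columns in that case are $E_1,\dots,E_{z-1}$.

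*Step 3: computing $E$.* We compute the columns in increasing order, by recursion on intervals. When the left half of an interval is finished, we apply Step 1 to its columns and to the submatrix of $T$ that leads from the left half to the right half. These submatrices are disjoint, so their cores have total size at most $\delta(T)$.

When we reach $z$, we hold $O(\log L)$ ropes, coming from intervals that partition $\{1,\dots,z-1\}$. We merge them as in Step 1 and prepend column $z$ of $A$. This gives $E'_z$. For $i>p$,
$$E_z(i)=\min\big(E'_z(i),\;E_z(i-p)+T(z,z)\big).$$
Since $E$ is Monge, once the second term is at most the first, it stays so. Let $i_0$ be the first index where this happens.

Before $i_0$ we have $E_z=E'_z$. Hence $i_0$ is also the first index with $E'_z(i-p)+T(z,z)\le E'_z(i)$. This condition is monotone in $i$ by the third recurrence of Step 2, so binary search finds $i_0$. From $i_0$ on, $E_z$ repeats its preceding $p$ entries with increment $T(z,z)$. For $z=1$ we take $i_0=p+1$.

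*Step 4: computing $F$.* For $i>p$, let $\pi(i,z)$ be the largest witness of $F(i,z)$. It is non-decreasing in both arguments, because $F$ and $T$ are Monge.

Suppose $y=\pi(i,z)\le z$. If $i>2p$, then $\pi(i-p,y)\le\pi(i,z)=y$. By induction the whole witness sequence is non-decreasing, and $F(i,z)=E(i,z)$. If instead $\pi(i,z)>z$, then $F(i,z)$ equals
$$K_z(i)=\min_{y>z}\big(F(i-p,y)+T(y,z)\big).$$
The second case holds exactly when $K_z(i)\le E_z(i)$, and it holds on a suffix of the indices $i$. Thus $F_z$ is a prefix of $E_z$ followed by a suffix of $K_z$. We compute these columns in decreasing order, obtaining $K_z$ by the recursion of Step 3.

Finally, Step 1 applied to $F\otimes B$ gives the entries and the last witness. Applied to $F\otimes T$, it gives the other witnesses. □

**Compressing the text.** We now combine the last three lemmas.

**Lemma 7.** *Suppose we have handles for all subwords of a text with two or three walls, and those with two walls have total core size $\tilde O(n)$. In $\tilde O(n+k)$ time we can compute:*

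*(a) for a set of passages, a handle for each passage;*

*(b) for a periodic text, handles for words $x$ and $c$ such that the text is a chain of copies of $c$, consecutive ones overlapping in $x$.*

*Proof.* Initially the markers are the two-wall subwords, and the letters are the three-wall subwords. We maintain the text as a sequence of letters, with a handle for each distinct marker and letter. A passage is removed as soon as it has a handle. A periodic text is finished when all its letters are equal at the start of a round. The decomposition of a new letter into old ones is determined by the word itself, so equal letters can be recognized by sorting.

*A round.* To *refine* is to declare the current letters to be the markers. The new letters are then the unions of two consecutive old ones.

A round first refines twice. Each marker is now a pair $(u,u')$ of consecutive letters from the start of the round. Call it *interior* if it has no terminal wall.

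If $u=u'$ for at least half of the occurrences of interior markers, we delete all markers of this form. Otherwise we color the old letters red and blue, and delete all interior markers with $u$ red and $u'$ blue. The method of conditional expectations finds a coloring that deletes at least a quarter of the interior occurrences with $u\ne u'$.

Either way, at least an eighth of the interior occurrences disappear, counted per period in case (b). Refining does not increase their number. A passage without interior markers is a letter, and an unfinished periodic text never loses all its markers. So there are $O(\log (n+k))$ rounds.

*Core sizes.* By Lemma 4, refining increases $\Phi$ and its mirror image by $\tilde O(n)$. Deleting markers does not increase them. At all times, therefore, the matrices $D_x$, $P_x$, $Q_x$ and those of the letters have total core size $\tilde O(n)$.

*Merging two letters.* Fix a marker $x$ and put $X=D_x$. We assemble $P_x$ from the representative rows of its letters. To put them in Monge order, we sort them by the difference of their entries in the last and first column classes of $X$. Rows that tie are equivalent. We assemble $Q_x$ in the same way.

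By Lemma 5, the table $(P_x/X)\otimes Q_x$ contains the matrix of every union of two letters that overlap in $x$. There is one table for each pair of kinds. This handles refinement and the red–blue deletion.

*Merging a run.* After deletion of the markers $(u,u)$, a new letter that is not an old one has the form $u_0\,c^w\,u_1$. All its overlaps are copies of one deleted marker $x$, and $c$ is the letter joining $x$ to itself. The letter $u_0$ starts, and $u_1$ ends, with a surviving marker.

Obtain $D_{cc}$ from Lemma 5 and put $T=D_{cc}/X$. By repeated use of the identities in Lemma 5, the matrix of the new letter is part of the table
$$(P_x/X)\otimes T^{\lfloor w/2\rfloor}\otimes B,\qquad B=\begin{cases}Q_x&w\text{ even},\\ (D_c/X)\otimes Q_x&w\text{ odd}.\end{cases}$$

We check the hypothesis of Lemma 6. Lift $u_0$ and $cc$ so that they end with the same copy of $x$. Let $U$ be the first wall of that copy, and let $\rho$ map the copy to its predecessor in $cc$. We claim that the first wall $V$ of $u_0$ and the first wall $\rho^2U$ of $cc$ face the last wall of $x$. Neither word is a suffix of the other, so only disjointness is in question.

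Suppose the arc $\rho^2U$ ends on the line $V$. Then so does $\rho U$, since otherwise $c$ would be a suffix of $u_0$. The line runs along one side of the strip between these two arcs, so it contains both left ends or both right ends. Hence $\rho V=V$, and $U$ ends on $V$ too. This is impossible, as $U$ and $V$ are walls of $u_0$.

By Lemmas 2(a) and 5, the rows of $D_{u_0}/X$ all precede, or all follow, the rows of $T$. We discard the rows of $c$ from $P_x/X$, split the others into these two groups by the sorting key above, and apply Lemma 6 to each group.

*New handles.* An entry of a new letter is a table entry, plus a row offset from its first constituent, plus a column offset from its last constituent. Table entries need no recursion. A row offset is the difference between two entries of one representative column, and we store the entry in the representative row. For an entry in a representative column, the column offset is a stored constant.

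Thus each offset causes only one recursive call per level, and a query takes $\tilde O(1)$ time. Bisection then finds the new cores. With $\tilde O(k)$ markers and letters of total core size $\tilde O(n)$, a round takes $\tilde O(n+k)$ time. □

**Short words.** It remains to supply the initial handles. On a line at the end of a fine word, we count indices from the place where the word meets its collar.

**Lemma 8.** *Handles for all fine words with two or three walls can be computed in $\tilde O(n)$ time, and their cores have total size $\tilde O(n)$. If a fine word starts with a line, then all rows more than $\tilde O(n)$ periods to the right are equivalent. The same holds to the left, and symmetrically for columns.*

*Proof.* There are $\tilde O(1)$ such words. A three-wall word is a product over its middle arc, so Lemma 1 reduces it to two-wall words. A word of two arcs lies in a block. By symmetry, it remains to treat a word $(\ell,W)$ in which $\ell$ is a line. Its core is bounded by Lemma 3.

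Let $\sigma$ translate $\ell$ one period to the right. Choose spokes $S^-$ and $S$ of $\ell$, a constant number of periods apart, that avoid $W$ and have it between them. For $t$ in the period between $S$ and $\sigma S$, and for $v\in W$,
$$d(\sigma^wt,v)=(A\otimes T^w\otimes B)(t,v).$$
Here $A$ holds the distances from that period to $S$, $T$ those from $\sigma S$ to $S$, and $B$ those from $S$ to $W$. The period and $\sigma S$ are consecutive boundary paths of a block, so $A$ and $T$ satisfy the hypothesis of Lemma 6. The part of $\ell$ beyond $S^-$ is symmetric.

If $W$ is an arc, then $B$ and the distances from the middle part of $\ell$ come from blocks. If $W$ is a line, then $B$ is an arc-to-line matrix, which we have just computed, possibly multiplied by a block matrix. The distances from the middle part of $\ell$ are obtained by the same construction along $W$.

For the last assertion, let $t$ lie more periods beyond $S$ than $S$ has vertices, with one period to spare. A shortest path from $t$ to $v$ then passes through $\sigma^jy$ and later through $y$, for some vertex $y$ and some $j\ge1$. Since $\ell$ is geodesic, $d(\sigma^jy,y)\ge j|\alpha|$; otherwise many repetitions would give a shortcut for $\ell$. Translating the initial part of the path gives
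$$d(t,v)\ge j|\alpha|+d(\sigma^{-j}t,v).$$
So for every $v$, some shortest path from $t$ starts by following $\ell$ to the left. Rows $t$ and $t-1$ are therefore equivalent. Longer words inherit this from their first two walls. □

Lemmas 7(a) and 8 give handles for all passages, which are the coarse words with two walls. Their total core size is $\tilde O(n)$ by Lemma 3.

**Lemma 9.** *Handles for all three-wall subwords of a coarse text can be computed in $\tilde O(n+k)$ time.*

*Proof.* Up to deck transformations, there are two choices for the middle line $\ell$ together with its crossing direction. Fix one, and let $\sigma$ translate $\ell$ by one period, which has $q$ edges.

The first walls of all lifted passages of the text that end at $\ell$ face $\ell$. List their representative rows in boundary order. The list is periodic under $\sigma$, and lexicographic sorting of the passages gives one period of it. Let $A$ hold the distances from these rows to the vertices $0,\dots,q$ of $\ell$. Define $B$ likewise on the other side of $\ell$.

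The handles of the passages give access to $A$ and $B$, and both have core size $\tilde O(n)$ by Lemma 3. Apply Lemma 1 to $A\otimes B$.

For given ends $t$ and $v$, we must minimize $h(i)=d(t,i)+d(i,v)$ over $i\in\ell$. The minimum over $jq\le i\le(j+1)q$ is $(A\otimes B)(\sigma^{-j}t,\sigma^{-j}v)$. Moreover,
$$h(i+q)-h(i)=\big(d(\sigma^{-1}t,i)-d(t,i)\big)+\big(d(i,\sigma^{-1}v)-d(i,v)\big)$$
is non-decreasing in $i$, by Lemma 2(a). By the proof of Lemma 8, it equals $-2|\alpha|$ to the left and $2|\alpha|$ to the right of a range of $\tilde O(n+k)$ periods.

Binary search finds $i^*$ such that this difference is non-positive before $i^*$ and non-negative from $i^*$ on. Then $h$ attains its minimum between $i^*$ and $i^*+q$. Two table entries give the distance and a witness. The cores of all these words have total size $\tilde O(n)$ by Lemma 4, and we find them by bisection. □

**Tracing shortest paths.** A witness in a product with $P/X$ need not lie on an actual shortest path. Nevertheless, the witnesses lead to one.

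**Lemma 10.** *Let $\omega=(W_0,\dots,W_r)$ be a word for which we have built a handle. Given $t\in W_0$, $v\in W_r$, and $1\le j\le r$, we can find in $\tilde O(j)$ time vertices of $W_{r-j},\dots,W_r$ that lie, in this order, on a shortest path from $t$ to $v$.*

*Proof.* For words with at most three walls, Lemmas 8 and 9 provide the witness. Any other word was built as a union of words $\omega_1,\dots,\omega_m$ overlapping in a marker $x$, with
$$D_\omega=(D_{\omega_1}/X)\otimes\dots\otimes(D_{\omega_{m-1}}/X)\otimes D_{\omega_m}.$$
In a run, the $\omega_i$ may be $cc$ or $cu_1$, which are themselves built in this way.

Let $s_1=t$, and let $s_2,\dots,s_m$ be witnesses for the entry $(t,v)$. Let $\mu$ be the sum of the first $m-1$ factors along them. Recursively trace $\omega_m$ from $s_m$ to $v$, but only back to the last wall of its prefix $x$. Call the vertex found there $z$. Then
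$$d(t,v)=\mu+X(s_m,z)+d(z,v).$$
Lemma 5 gives $d(t,z)\le\mu+X(s_m,z)$. So equality holds, and $z$ lies on a shortest path from $t$ to $v$. Furthermore,
$$(D_{\omega_{m-1}}/X)(s_{m-1},s_m)+X(s_m,z)\ge D_{\omega_{m-1}}(s_{m-1},z).$$
Hence $s_2,\dots,s_{m-1}$ are witnesses for the entry $(t,z)$ of the union of $\omega_1,\dots,\omega_{m-1}$.

We continue backwards until we have enough vertices. Every call produces a new vertex, and the recursion has logarithmic depth. □

**Closing the cycle.** Apply Lemma 7(b) to the periodic text of $\gamma$. Let $\sigma$ map the prefix $x$ of $c$ to its suffix $x$. Then $\tau=\sigma^m$, where $m$ is the number of letters in a period. Put $X=D_x$ and $T=D_c/X$, indexed by the representative rows of $X$, and let $\lambda=\min_sT(s,s)$.

**Lemma 11.** *A tight cycle homotopic to $\gamma$ has length $m\lambda$. In $\tilde O(k)$ further time we can find a vertex $z$ with $d(z,\sigma z)=\lambda$, and the vertices at which a shortest path from $z$ to $\sigma z$ meets the walls of the text.*

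*Proof.* In a square Monge matrix, the diagonal is a cheapest assignment. So every cycle of $j$ steps in $T$ has weight at least $j\lambda$, and all entries of $T^j$ are at least $j\lambda$ minus a constant independent of $j$.

By Lemma 5, $T^j\otimes X$ holds the distances across $j$ copies of $c$. Letting $j$ grow, the triangle inequality gives $d(z,\sigma^iz)\ge i\lambda$ for every vertex $z$ and every $i\ge1$. It remains to find $z$ with $d(z,\sigma z)\le\lambda$.

Choose $s$ with $T(s,s)=\lambda$, and let $U$ be the last wall of the prefix $x$. By the definition of the quotient,
$$d(s,\sigma v)\le d(s,v)+\lambda\qquad\text{for all }v\in U.$$
A *route* for $v$ is a sequence of vertices, one on each wall from $U$ to $\sigma U$, that ends at $\sigma v$ and lies in order on a shortest path from $s$. If a route for $v$ starts at $v$, then $d(v,\sigma v)\le\lambda$, and we are done.

Lemma 10 computes a route in $\tilde O(k)$ time. Given routes for $v\le v'$, their wall-by-wall minimum is a route for $v$, and their maximum is a route for $v'$. This follows by adding the Monge inequalities between consecutive walls.

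We maintain vertices $v_-\le v_+$ and routes for them whose starts $z_-,z_+$ satisfy
$$v_-\le z_-\le z_+\le v_+.$$
If $U$ is an arc, we begin with its two ends, and order their routes by taking the minimum and the maximum. If $U$ is a line, we begin far out on both sides. By Lemma 8, we can then move $v_-$ and $v_+$ further out without changing the rest of their routes, until they enclose both starts.

Now compute a route for the midpoint $v$. Take its maximum with the route for $v_-$, and then its minimum with the route for $v_+$. It remains a route for $v$. If it starts at or to the right of $v$, it replaces $v_-$; otherwise it replaces $v_+$. This preserves the invariant. Once $v_+-v_-\le1$, we have $z_-=v_-$ or $z_+=v_+$. □

**Theorem 1.** *Let $\gamma$ be a cycle with $k$ edges on an orientable combinatorial surface of size $n$, genus $g$, and $b$ boundary components, with non-negative real edge weights. The length and an implicit description of a shortest cycle homotopic to $\gamma$ can be computed deterministically in time*
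$$(g+b+1)^{O(1)}\,(n+k)\log^{O(1)}(n+k).$$
*If this cycle has $k'$ edges, they can be listed in $\tilde O(k+k')$ further time.*

*Proof.* Suppose first that $b>0$ or $g\ge2$. Compute the cut system and the text. If the text consists of arcs, apply Lemmas 8, 7(b), and 11. If it consists of lines, apply Lemmas 8 and 7(a) to its passages, and then Lemmas 9, 7(b), and 11. The path from $z$ to $\sigma z$, repeated $m$ times, projects to the desired cycle.

To list it, we first trace each passage with Lemma 10. This leaves $\tilde O(k)$ shortest paths across fine two-wall words. The witnesses in Lemma 8 split these into paths within blocks, which Klein's structure lists. Since each original vertex has $\tilde O(1)$ copies, the auxiliary zero-weight edges cost only such a factor.

The sphere is trivial. On the torus, a non-trivial class is a power of a primitive class, and powers of tight cycles are tight [5]. A primitive class has a tight representative that is simple after an infinitesimal perturbation [6], and this representative avoids a small hole cut into a face. On the one-holed torus, a non-separating simple curve is determined up to homotopy by its homology class. So it suffices to tighten the simple curve of the given primitive class there. Its crossing sequence with the two cutting paths is a Christoffel word of length $\tilde O(k)$, and the case $b>0$ applies. □

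**Paths between boundary vertices.** Let a path join two boundary vertices. Attach a band that joins its end to its start, keeping the surface orientable. Give the band a central edge of weight zero, and make all other new edges heavier than the path. In the universal cover of the new surface, with the heavy edges removed, every lift of the central edge is a bridge. A tight cycle in the class of the closed-up path can therefore be taken to use that edge once, and the rest of it is a shortest homotopic path. Theorem 1 thus holds for such paths too.

## 5 Conclusion

A shortest cycle in a given homotopy class of an orientable surface can be found in time almost linear in the size of the surface plus the size of the given cycle. We have not tried to minimize the polylogarithmic factor or the dependence on the genus.

Two cases remain open. One is non-orientable surfaces. The other is paths with both endpoints in the interior. Such a path can begin and end inside a single run, which is then not entered from one side, so Lemma 6 does not apply.
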